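\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\CalE{\mathcal{E}}
\newcommand\CalI{\mathcal{I}}
\newcommand\CalK{\mathcal{K}}
\newcommand\CalL{\mathcal{L}}
\newcommand\CalS{\mathcal{S}}
\newcommand\bfp{\mathbf{p}}
\newcommand\bfq{\mathbf{q}}
\newcommand\hV{\hat V}
\newcommand\cV{\check V}
\newcommand\hZ{\hat Z}
\newcommand\cZ{\check Z}
\newcommand\hJ{\hat J}
\newcommand\cJ{\check J}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand\deff[1]{\textbf{\textit{#1}}}
\newcommand\Item[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title[B\"acklund transformations by symmetry reduction]{B\"acklund Transformations by Symmetry Reduction:\\ A Proof Without Adapted Coframes}
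\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Anderson and Fels that two transverse symmetry groups of an exterior differential system, together with a common subgroup, determine a B\"acklund transformation. The proof rests on a pointwise criterion for integrable extensions which applies to group quotients and to the maps between them alike. We also give a direct proof of their converse theorem, which realizes maximally compatible extensions of Darboux integrable systems as quotients by subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A B\"acklund transformation couples two systems of partial differential equations so that each solution of either system yields solutions of the other through the integration of ordinary differential equations. For instance, cross-differentiation of
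\[
z_x-u_x=\sqrt2\,e^{(z+u)/2},\qquad z_y+u_y=-\sqrt2\,e^{(u-z)/2}
\]
gives the wave equation $z_{xy}=0$ and Liouville's equation $u_{xy}=e^u$. In the language of exterior differential systems (EDS), a \deff{B\"acklund transformation} between $\CalI_1$ and $\CalI_2$ is a third system which is an integrable extension of both. Anderson and Fels \cite{AF} found a general way to build such systems from symmetry groups.

This paper has two aims:
\Item{[i]} to derive the main theorem of \cite{AF} from one lemma of linear algebra; and
\Item{[ii]} to prove its converse for Darboux integrable systems without using structure equations or the Vessiot algebra.

\smallskip
We begin with the terminology. For a surjective submersion $\bfp\colon N\to M$ and a differential ideal $\CalE$ on $N$, the \deff{reduction} of $\CalE$ is the differential ideal
\begin{equation}\label{reduction}
\CalE/\bfp=\{\,\theta\in\Omega^*(M)\mid \bfp^*\theta\in\CalE\,\}.
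\end{equation}
An action of a Lie group $G$ on $M$ is \deff{regular} if $M/G$ is a manifold and the projection $\bfq_G\colon M\to M/G$ is a submersion. The tangent spaces to the orbits then form the bundle $\ker\bfq_{G*}$. If the action preserves an EDS $\CalI$, then $G$ is a \deff{symmetry group}, and we put $\CalI/G=\CalI/\bfq_G$. The action is \deff{transverse} to $\CalI$ if every vector which is tangent to an orbit and annihilated by the 1-forms of $\CalI$ is zero. A commutative diagram of submersions is a \deff{commutative diagram of EDS} if the system at the head of each arrow is the reduction of the system at its tail.

The main theorem of \cite{AF} is the following. We keep the lettering of that paper.

\begin{ThmA}
Let $G_1$ and $G_2$ be symmetry groups of an EDS $\CalI$ on $M$, let $H$ be a subgroup of both, and suppose that all three groups act regularly.
\Item{[i]} The maps $\bfp_a(Hx)=G_ax$, $a=1,2$, are smooth surjective submersions, and
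\begin{equation}\label{diagram}
\begin{tikzcd}[row sep=2em, column sep=3em]
 & (\CalI,M)\arrow[d,"\bfq_H"]\arrow[ddl,bend right=20,"\bfq_{G_1}"']\arrow[ddr,bend left=20,"\bfq_{G_2}"] & \\
 & (\CalI/H,M/H)\arrow[dl,"\bfp_1"]\arrow[dr,"\bfp_2"'] & \\
(\CalI/G_1,M/G_1) & & (\CalI/G_2,M/G_2)
\end{tikzcd}
\end{equation}
is a commutative diagram of EDS.
\Item{[ii]} If $G_1$ and $G_2$ are transverse to $\CalI$, then all five maps are integrable extensions. In particular, $\CalI/H$ is a B\"acklund transformation between $\CalI/G_1$ and $\CalI/G_2$.
\end{ThmA}

The actions need not be free or proper, the groups need not be connected, and $\CalI$ may have generators of any degree.

The proof of part [ii] in \cite{AF} has three stages. The constant rank of the quotients and the existence of invariant generators are taken from \cite{AF05}. Generators adapted to one group are then used to treat $\bfq_G$ \cite[Theorem 2.1]{AF}. Finally, since $\bfp_a$ is in general not a group quotient, a separate argument with rank counts and generators adapted to both groups is given for it \cite[Theorem 3.4]{AF}. The later treatments that we know \cite{AF12}, \cite{FI} quote these results.

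Here all three stages are replaced by Lemma \ref{criterion}, in which no group appears. It says that a submersion is an integrable extension as soon as the system is transverse to the fibres and its pointwise reduction is constant along them. Both conditions are immediate for $\bfq_{G_a}$ and $\bfq_H$, and they pass to $\bfp_a$ by the chain rule. Sections 2 and 3 contain the whole proof.

The lemma owes two ideas to earlier work. Splitting the cotangent bundle into the semi-basic forms and a complement inside the system is the starting point of \cite{AF05} and \cite[\S2.2]{AF}. Reduction along a general submersion, computed with local sections, is studied in \cite[\S2.2]{AF12}, where the fibres are connected and the semi-basic forms of the system are assumed to have constant rank. What we add is the use of the projection defined by the splitting. It preserves the ideal, whether or not it is invariant, and so it gives the constant rank and the extension property together.

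Anderson and Fels also prove a converse to Theorem A. As in \cite{AF}, it is stated for systems whose quotient representations are global. The terms are defined in Section 4.

\begin{ThmD}
Let $\bfp\colon(\CalE,N)\to(\CalI,M)$ be a maximally compatible integrable extension of Darboux integrable systems with global quotient representations. Then there are a Darboux integrable system $(\CalK,P)$, a symmetry group $G$ of $\CalK$ and a subgroup $H'\subset G$ such that
\[
(\CalI,M)\cong(\CalK/G,P/G),\qquad (\CalE,N)\cong_{\rm loc}(\CalK/H',P/H'),
\]
and $\bfp$ corresponds locally to the orbit projection $P/H'\to P/G$.
\end{ThmD}

The proof in \cite{AF} constructs 4-adapted coframes on the quotients, extracts a homomorphism of Vessiot algebras from their structure equations, and integrates it \cite[\S\S2.3, 7.1, 7.3, 8 and Appendix D]{AF}. We retain only its opening step, which restricts $\bfp$ to two leaves to obtain maps $\psi_1$ and $\psi_2$. We then show that $\bfp$ is induced by $\psi_1\times\psi_2$ everywhere, and the group homomorphism can be read off from this. The argument is a version of the uniqueness of horizontal lifts in a principal bundle. The treatment of extensions through distributions goes back to the coverings of Krasil'shchik and Vinogradov \cite{KV}, and Eendebak \cite{E} has studied Darboux integrability through the two characteristic distributions.

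No result of \cite{AF}, \cite{AF05} or \cite{AFV} is used in our proofs. Theorems B, C and E of \cite{AF} are not treated here.

\section{Preliminaries}

Manifolds are smooth, Hausdorff and second countable. We write $\Lambda(M)$ for the exterior algebra bundle of $T^*M$, and $\CalS(\cdot)$ for smooth sections. As in \cite{AF}, an EDS $\CalI$ is a differential ideal without 0-forms which has constant rank. That is, $\CalI=\CalS(I)$ for a graded subbundle $I=\bigoplus_{k\ge1}I^k$ of $\Lambda(M)$. Each fibre $I_x$ is an ideal of $\Lambda_x(M)$. Angle brackets denote the algebraic ideal generated by their contents, taken fibrewise for bundles.

\subsection{Integrable Extensions of Differential Systems}

Let $\bfp\colon N\to M$ be a submersion. An EDS $\CalE$ on $N$ is an \deff{integrable extension} of an EDS $\CalI$ on $M$ \cite{BG}, \cite[\S2.1]{AF} if some subbundle $J\subset T^*N$, called \deff{admissible}, satisfies
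\[
\rank J=\dim N-\dim M,\qquad \ann J\cap\ker\bfp_*=0,\qquad \CalE=\langle\CalS(J),\,\bfp^*\CalI\rangle .
\]
These conditions are equivalent to the fibrewise conditions
\begin{equation}\label{extension}
T^*N=J\oplus\bfp^*T^*M\qquad\text{and}\qquad E=\langle J,\,\bfp^*I\rangle .
\end{equation}
The only point to check is that the equality of ideals can be tested on fibres. A vector bundle is spanned by finitely many global sections, and any such finite family generates its module of sections \cite[Chapter II]{GHV}. Choose such families for $J$, $I$ and $\Lambda(N)$. If \eqref{extension} holds, the resulting products span $E$, and so they generate $\CalE$.

\subsection{Reduction of Differential Systems}

Let $\bfp\colon N\to M$ be a surjective submersion and $\CalE$ an EDS on $N$. The \deff{pointwise reduction} of $\CalE$ at $x\in N$ is
\[
E_x/\bfp=\{\,\theta\in\Lambda_{\bfp(x)}(M)\mid \bfp_x^*\theta\in E_x\,\}.
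\]

\begin{Lemma}\label{criterion}
Suppose that
\Item{(T)} $T^*N=E^1+\bfp^*T^*M$, and
\Item{(P)} $E_x/\bfp$ depends only on $\bfp(x)$.
\par\smallskip\noindent
Then $\CalE/\bfp$ has constant rank, its fibre at $\bfp(x)$ is $E_x/\bfp$, and $\CalE$ is an integrable extension of $\CalE/\bfp$.
\end{Lemma}

\begin{proof}
By (T), the bundle map $E^1\to T^*N/\bfp^*T^*M$ is onto. Let $J\subset E^1$ be a smooth complement to its kernel. Then $T^*N=J\oplus\bfp^*T^*M$, and therefore
\[
\Lambda(N)=\langle J\rangle\oplus\bfp^*\Lambda(M).
\]
Let $\Pi$ be the projection onto the second summand. Its kernel $\langle J\rangle$ lies in $E$, so $\Pi E\subset E$. Hence $\Pi E=E\cap\bfp^*\Lambda(M)$ and
\begin{equation}\label{split}
E_x=\langle J_x\rangle\oplus(\Pi E)_x=\langle J_x\rangle\oplus\bfp_x^*(E_x/\bfp).
\end{equation}

By \eqref{split}, the map $\Pi|_E$ has constant rank, so $\Pi E$ is a smooth subbundle. Along a local section $s$ of $\bfp$, the pullback $s^*$ inverts $\bfp^*$ on $\bfp^*\Lambda(M)$. Thus the spaces $E_{s(y)}/\bfp=s^*(\Pi E)_{s(y)}$ form a smooth bundle over the domain of $s$. By (P), these bundles agree on overlaps and define a subbundle $I\subset\Lambda(M)$ with $I_{\bfp(x)}=E_x/\bfp$ for all $x$. Definition \eqref{reduction} now reads $\CalE/\bfp=\CalS(I)$, and \eqref{split} gives \eqref{extension}.
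\end{proof}

\section{B\"acklund Transformations by Symmetry Reduction of EDS}

Theorem A is the following statement, applied to $H\subset G_1$ and to $H\subset G_2$.

\begin{Theorem}\label{subgroup}
Let $H\subset G$ be symmetry groups of an EDS $\CalI$, both acting regularly on $M$, and define $\bfp\colon M/H\to M/G$ by $\bfp(Hx)=Gx$.
\Item{[i]} The map $\bfp$ is a smooth surjective submersion, and $(\CalI/H)/\bfp=\CalI/G$.
\Item{[ii]} If $G$ is transverse to $\CalI$, then $\CalI/G$ and $\CalI/H$ have constant rank, and $\bfq_G$, $\bfq_H$ and $\bfp$ are integrable extensions.
\end{Theorem}

\begin{proof}
Everything follows from the identity
\begin{equation}\label{factor}
\bfq_G=\bfp\circ\bfq_H .
\end{equation}

\noindent\textbf{[i]} Locally $\bfp=\bfq_G\circ s$ for a section $s$ of $\bfq_H$, so $\bfp$ is smooth. By \eqref{factor}, $\bfp$ and its differentials are onto. Moreover $\bfp^*\theta\in\CalI/H$ if and only if $\bfq_H^*\bfp^*\theta=\bfq_G^*\theta\in\CalI$.

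\Item{[ii]} We check (T) and (P) for each of the three maps.

\smallskip
\emph{The map $\bfq_G$.} Transversality says that $\ann I^1\cap\ker\bfq_{G*}=0$, and the annihilator of this equation is (T). Each $g\in G$ satisfies $\bfq_G\circ g=\bfq_G$ and $g^*I_{gx}=I_x$. Hence $I_{gx}/\bfq_G=I_x/\bfq_G$, which is (P).

\smallskip
\emph{The map $\bfq_H$.} By \eqref{factor}, $\ker\bfq_{H*}\subset\ker\bfq_{G*}$. So $H$ is transverse, and the same argument applies. By Lemma \ref{criterion}, $\CalE=\CalI/H$ has constant rank, and its fibre at $y=\bfq_H(x)$ is $E_y=I_x/\bfq_H$.

\smallskip
\emph{The map $\bfp$.} By \eqref{factor}, $E_y/\bfp=I_x/\bfq_G$. This depends only on $\bfq_G(x)=\bfp(y)$, so (P) holds. Given $\alpha\in T_y^*(M/H)$, use (T) for $\bfq_G$ to write $\bfq_H^*\alpha=\theta+\bfq_G^*\beta$ with $\theta\in I^1_x$. Then $\bfq_H^*(\alpha-\bfp^*\beta)=\theta$, so $\alpha-\bfp^*\beta\in E^1_y$. This is (T).

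\smallskip
Lemma \ref{criterion} therefore applies to all three maps, and $\CalE/\bfp=\CalI/G$ by [i].
\end{proof}

This completes the proof of Theorem A.

\section{Quotient Representations for Maximally Compatible Integrable Extensions}

\subsection{Quotient Representations}

We first recall the definitions from \cite[\S\S4--6]{AF}. For a subbundle $V\subset T^*M$, let $V^\infty$ be the span of the differentials of those local functions $f$ for which $df$ takes values in $V$. An EDS $\CalI$ is \deff{decomposable} if there are local coframes $\{\theta^e,\hat\sigma^i,\check\sigma^\alpha\}$ in which $\CalI$ is generated algebraically by the $\theta^e$, some nonzero 2-forms in the $\hat\sigma^i$ alone, and some nonzero 2-forms in the $\check\sigma^\alpha$ alone. Its \deff{singular systems} are $\hV=\spn\{\theta^e,\hat\sigma^i\}$ and $\cV=\spn\{\theta^e,\check\sigma^\alpha\}$. It is \deff{Darboux integrable} if
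\[
\hV+\cV^\infty=\cV+\hV^\infty=T^*M\qquad\text{and}\qquad\hV^\infty\cap\cV^\infty=0.
\]

Let $\CalK_1$, $\CalK_2$ be EDS on connected manifolds $P_1$, $P_2$ with $(K_a^1)^\infty=0$. Let $G$ be a symmetry group of both which acts freely, regularly and transversely on each. Put $P=P_1\times P_2$, let $\CalK=\CalK_1+\CalK_2$ be the EDS generated by the two pullbacks, and let $G$ act diagonally. These data are a \deff{global quotient representation} of $(\CalI,M)$ if
\begin{equation}\label{rep}
M=P/G,\quad \CalI=\CalK/G,\quad \hV=(K^1_1\oplus T^*P_2)/G,\quad \cV=(T^*P_1\oplus K^1_2)/G .
\end{equation}
Here $W/G=\{\alpha\mid\bfq_G^*\alpha\in W\}$ for an invariant bundle $W$. Such representations exist locally by \cite{AFV} (see \cite[Theorem 8.1]{AF}). Their global existence is a hypothesis of Theorem D.

We use the following standard facts on principal bundles \cite[Chapter I, \S5]{KN}. A free regular action makes $P_a\to P_a/G$ a principal bundle. Consequently two smooth maps into $P_a$ with the same projection to $P_a/G$ differ by a unique smooth $G$-valued function. Closed subgroups of $G$ act freely and regularly on $P$. Write $[u,v]=\bfq_G(u,v)$, and define $\pi_a\colon M\to P_a/G$ by $\pi_1[u,v]=Gu$ and $\pi_2[u,v]=Gv$. Then $\pi_2$ is an associated bundle, and $u\mapsto[u,v]$ is a diffeomorphism from $P_1$ onto its fibre over $Gv$. The same holds with the factors exchanged.

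Put $D_a=\ann K^1_a\subset TP_a$. We also regard $D_a$ and $TP_a$ as subbundles of $TP$.

\begin{Lemma}\label{leaves}
\textbf{[i]} A smooth map on a connected open subset of $P_a$ is constant if its differential annihilates $D_a$.
\Item{[ii]} We have $\ann\hV=\bfq_{G*}D_1$ and $\ann\hV^\infty=\bfq_{G*}TP_1=\ker\pi_{2*}$. The same holds for $\cV$, with the indices exchanged.
\end{Lemma}

\begin{proof}
For [i], the components of the map in local coordinates have differentials in $(K_a^1)^\infty=0$. The first formula in [ii] restates \eqref{rep}. It shows that $df$ takes values in $\hV$ if and only if $d(f\circ\bfq_G)$ annihilates $D_1$. By [i], this holds if and only if $d(f\circ\bfq_G)$ annihilates $TP_1$, that is, $df$ annihilates $\ker\pi_{2*}$. Such differentials span $\ann\ker\pi_{2*}$, because $\pi_2$ is a submersion.
\end{proof}

Now let $(\CalE,N)$ be a second Darboux integrable system, with singular systems $\hZ$, $\cZ$ and global quotient representation $(\CalL_a,Q_a,H)$. Put $Q=Q_1\times Q_2$, $\CalL=\CalL_1+\CalL_2$, $C_a=\ann L_a^1$ and $[x,y]=\bfq_H(x,y)$.

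\begin{Lemma}\label{rigid}
Let $f,f'\colon Q_1\to P_1$ be smooth maps which send $C_1$ into $D_1$ and have the same projection to $P_1/G$. If they agree at one point, then they are equal.
\end{Lemma}

\begin{proof}
Write $f'=g\cdot f$ with $g\colon Q_1\to G$ smooth. For $X\in C_1$ at the point $x$,
\[
f'_*X=g(x)\cdot f_*X+(g_*X)\cdot f(x),
\]
where the dots denote the two partial differentials of the action. The first two of these three vectors lie in $D_1$, and the third is tangent to an orbit. By transversality the third vanishes, and by freeness $g_*X=0$. Lemma \ref{leaves}[i], applied on $Q_1$, shows that $g$ is constant. It equals the identity at the point where $f$ and $f'$ agree.
\end{proof}

\subsection{Maximally Compatible Integrable Extensions}

An integrable extension $\bfp\colon(\CalE,N)\to(\CalI,M)$ is \deff{maximally compatible} \cite[Definition 5.2]{AF} if it has admissible bundles $\hJ$ and $\cJ$ with
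\begin{equation}\label{compatible}
\begin{aligned}
\hZ&=\cJ\oplus\bfp^*\hV, &\qquad \hZ^\infty&=\hJ\oplus\bfp^*\hV^\infty,\\
\cZ&=\hJ\oplus\bfp^*\cV, &\qquad \cZ^\infty&=\cJ\oplus\bfp^*\cV^\infty.
\end{aligned}
\end{equation}
For any admissible $J$, the map $\bfp_*\colon\ann J\to TM$ is an isomorphism on each fibre. So \eqref{compatible} has two consequences:
\Item{(a)} $\bfp_*$ maps $\ann\hZ$ into $\ann\hV$, and $\ann\cZ$ into $\ann\cV$;
\Item{(b)} $\bfp_*$ maps $\ann\hZ^\infty$ to $\ann\hV^\infty$, and $\ann\cZ^\infty$ to $\ann\cV^\infty$, isomorphically on each fibre.

\smallskip
The next theorem contains \cite[Theorem 8.2]{AF}, which is the precise form of Theorem D. There, part [i] is obtained only for $x=x_0$ or $y=y_0$, and $H$ is assumed to be connected.

\begin{Theorem}\label{converse}
Let $\bfp$ be maximally compatible, and choose points with $\bfp[x_0,y_0]=[u_0,v_0]$. Then there are local diffeomorphisms $\psi_a\colon Q_a\to P_a$, with $\psi_1(x_0)=u_0$ and $\psi_2(y_0)=v_0$, and a Lie group homomorphism $\phi\colon H\to G$ with injective differential, such that:
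\Item{[i]} $\bfp[x,y]=[\psi_1(x),\psi_2(y)]$ for all $(x,y)\in Q$;
\Item{[ii]} $\psi_a(hz)=\phi(h)\psi_a(z)$ for all $h\in H$ and $z\in Q_a$;
\Item{[iii]} $\psi_a^*K_a=L_a$;
\Item{[iv]} if $H'=\phi(H)$ is closed, then $\psi=\psi_1\times\psi_2$ induces a local diffeomorphism $\Psi\colon N\to P/H'$ which identifies $\CalE$ with $\CalK/H'$, and $\bfp$ is $\Psi$ followed by the orbit projection $P/H'\to P/G$.
\end{Theorem}

\begin{proof}
\textbf{[i]} Put $F(x,y)=\bfp[x,y]$. By (a) and Lemma \ref{leaves}[ii],
\begin{equation}\label{FC}
F_*C_1\subset\bfq_{G*}D_1\subset\ker\pi_{2*},\qquad F_*C_2\subset\bfq_{G*}D_2\subset\ker\pi_{1*}.
\end{equation}
By Lemma \ref{leaves}[i], $\pi_2F$ is independent of $x$ and $\pi_1F$ is independent of $y$. We may therefore define smooth maps $\psi_1$ and $\psi_2$, and then a smooth map $f_y\colon Q_1\to P_1$ for each $y$, by
\[
F(x,y_0)=[\psi_1(x),v_0],\qquad F(x_0,y)=[u_0,\psi_2(y)],\qquad F(x,y)=[f_y(x),\psi_2(y)].
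\]
Freeness gives $\psi_2(y_0)=v_0$, $f_{y_0}=\psi_1$ and $f_y(x_0)=u_0$. Since $\bfq_{G*}$ is injective on each $TP_a$, \eqref{FC} shows that $f_y$ sends $C_1$ into $D_1$ and that $\psi_2$ sends $C_2$ into $D_2$. The projection of $f_y(x)$ to $P_1/G$ is $\pi_1F(x,y)$, which is independent of $y$. Hence $f_y=\psi_1$ by Lemma \ref{rigid}, and [i] holds.

By Lemma \ref{leaves}[ii], the bundles $\ann\hZ^\infty$ and $\ann\hV^\infty$ are tangent to the slices $[Q_1,y]$ and $[P_1,v]$. So (b) says that $\psi_1$ is a local diffeomorphism. The same holds for $\psi_2$.

\Item{[ii]} Since $[hx,hy]=[x,y]$, part [i] provides $g\in G$ with
\[
\psi_1(hx)=g\,\psi_1(x)\qquad\text{and}\qquad\psi_2(hy)=g\,\psi_2(y).
\]
By freeness, the first equation shows that $g$ does not depend on $y$, and the second that it does not depend on $x$. Thus $g=\phi(h)$, and $\phi$ is a homomorphism, again by freeness. The identity $\phi(h)u_0=\psi_1(hx_0)$ shows that $\phi$ is smooth. Its right side is an immersion in $h$, so $\phi_*$ is injective.

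\Item{[iii]} The diagonal actions are transverse. By Theorem \ref{subgroup}, $\CalL$ is an integrable extension of $\CalE$, and $\CalK$ of $\CalI$. By \eqref{extension}, an integrable extension is generated by its own 1-forms and the pullback of the base system, and the annihilators of the 1-forms of the two systems have equal rank. Applying this to $\bfq_H$, $\bfp$ and $\bfq_G$ gives
\[
L=\langle L^1,F^*I\rangle,\qquad K=\langle K^1,\bfq_G^*I\rangle,\qquad \rank(C_1\oplus C_2)=\rank(D_1\oplus D_2).
\]
The injective map $\psi_*$ sends $C_1\oplus C_2$ into $D_1\oplus D_2$, hence onto it, so $\psi^*K^1=L^1$. Since $\bfq_G\circ\psi=F$, it follows that $\psi^*K=L$. Restriction to $Q_1\times\{y_0\}$ and $\{x_0\}\times Q_2$ gives [iii].

\Item{[iv]} By [ii], the formula $\Psi\circ\bfq_H=\bfq_{H'}\circ\psi$ defines a smooth submersion $\Psi$. It is a local diffeomorphism because $\dim Q=\dim P$ and $\dim H=\dim H'$. For $\theta\in\Lambda(P/H')$, Lemma \ref{criterion} and the equality $\psi^*K=L$ give, at corresponding points,
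\[
\theta\in K/H'\iff\bfq_{H'}^*\theta\in K\iff\bfq_H^*\Psi^*\theta\in L\iff\Psi^*\theta\in E .
\]
The factorization of $\bfp$ is part [i].
\end{proof}

\begin{Remark}\label{nonclosed}
Part [iv] assumes, as does \cite[Theorem 8.2]{AF}, that $H'$ is closed. Otherwise $P/H'$ must be read as a local orbit space, and the local conclusion still holds. About any point of $Q$, choose an open set $U$ on which $\psi$ is injective and $\bfq_H$ has connected fibres. By [ii], $\psi$ carries these fibres to the leaves of the foliation of $\psi(U)$ by $H'$-orbits. So $\bfq_H(U)$ is the leaf space, and $\psi^*K=L$ identifies $\CalE$ there with the reduction of $\CalK$.
\end{Remark}

\begin{proof}[Proof of Theorem D]
In view of Theorem \ref{converse} and Remark \ref{nonclosed}, it remains to see that $\CalK$ is Darboux integrable. It is an integrable extension of $\CalI$, with an admissible bundle $J$ say. Pull back the coframe and the generators which decompose $\CalI$, and adjoin a local basis of $J$. This decomposes $\CalK$, with singular systems $J\oplus\bfq_G^*\hV$ and $J\oplus\bfq_G^*\cV$. Their annihilators are $D_1$ and $D_2$, by Lemma \ref{leaves}[ii] and the injectivity of $\bfq_{G*}$ on $\ann J\supset D_1\oplus D_2$. The singular systems are therefore $K_1^1\oplus T^*P_2$ and $T^*P_1\oplus K_2^1$. By Lemma \ref{leaves}[i],
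\[
(K_1^1\oplus T^*P_2)^\infty=T^*P_2\qquad\text{and}\qquad(T^*P_1\oplus K_2^1)^\infty=T^*P_1,
\]
so the conditions for Darboux integrability hold.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF05} I.~M. Anderson and M.~E. Fels, \emph{Exterior differential systems with symmetry}, Acta Appl. Math. \textbf{87} (2005), 3--31.

\bibitem{AF12} I.~M. Anderson and M.~E. Fels, \emph{Symmetry reduction of exterior differential systems and B\"acklund transformations for PDE in the plane}, Acta Appl. Math. \textbf{120} (2012); arXiv:1110.5777.

\bibitem{AF} I.~M. Anderson and M.~E. Fels, \emph{B\"acklund transformations for Darboux integrable differential systems}, Selecta Math. (N.S.) \textbf{21} (2015); arXiv:1108.5443. Statement numbers refer to the arXiv version.

\bibitem{AFV} I.~M. Anderson, M.~E. Fels and P.~J. Vassiliou, \emph{Superposition formulas for exterior differential systems}, Adv. Math. \textbf{221} (2009), 1910--1963.

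\bibitem{BG} R.~L. Bryant and P.~A. Griffiths, \emph{Characteristic cohomology of differential systems II: Conservation laws for a class of parabolic equations}, Duke Math. J. \textbf{78} (1995), 531--676.

\bibitem{E} P.~T. Eendebak, \emph{Tangential symmetries of Darboux integrable systems}, arXiv:0712.3937.

\bibitem{FI} M.~E. Fels and T.~A. Ivey, \emph{The geometry of Darboux-integrable elliptic systems}, arXiv:2409.19893.

\bibitem{GHV} W. Greub, S. Halperin and R. Vanstone, \emph{Connections, Curvature, and Cohomology}, Vol.~I, Academic Press, 1972.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.

\bibitem{KV} I.~S. Krasil'shchik and A.~M. Vinogradov, \emph{Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations}, Acta Appl. Math. \textbf{15} (1989), 161--209.

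\end{thebibliography}

\end{document}
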